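\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}{\mathbin{\#}}

\begin{document}

\title{Siegel modular forms of degree three\\ and semi-invariants of binary quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, with no machine computation, the theorem of Lercier and Ritzenthaler that $19$ of Tsuyumine's $34$ forms are a minimal set of generators for the ring of Siegel modular forms of degree $3$. The proof uses the first two terms of the expansion of a form when three branch points of a hyperelliptic curve collide.
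\end{abstract}

\subjclass[2020]{11F46, 14K25, 14L24}
\keywords{Siegel modular forms, hyperelliptic curves, invariants, generators}
\maketitle

\section{Introduction and main results}

Let $R$ be the graded $\C$-algebra of Siegel modular forms for $\Gamma_3=\Sp_6(\mathbb Z)$. Building on work of Igusa \cite{Igu67}, Tsuyumine \cite{Tsu86} found its Hilbert series and $34$ generators. Lercier and Ritzenthaler \cite[Th.~3.1]{LR} showed that $19$ of these form a minimal set of generators. They evaluate sums of up to $90720$ theta monomials at Jacobians of plane quartics and compute a rank in every even weight up to $48$, which takes hours of computer time. Recently Cl\'ery and van der Geer \cite{CG26} obtained other generators of the same weights without using Tsuyumine's results. Their proof combines vanishing theorems with rank computations at sample points modulo a prime.

We give a proof of the theorem of \cite{LR}, for the same $19$ forms, that can be checked by hand (Theorem~\ref{th:main}). Like \cite{LR}, we start from Tsuyumine's theorem. The ranks we compute are those of at most three vectors in $\C^3$, and only one theta polynomial has to be examined. The relations, the system of parameters and the formulas for ternary quartics in \cite{LR} are not considered here.

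The idea is as follows. When three roots of an octic collide, the leading term of a modular form is a sum of products of an elliptic modular form and a semi-invariant of the remaining quintic. In Section~\ref{sec:dict} we list the leading terms that can occur. Most are products of leading terms of the $19$ forms. In Section~\ref{sec:gen} we obtain each of the others from a combination of products whose leading terms cancel, by computing the next term with Leibniz's rule.

Filtering by the order of vanishing along the decomposable locus goes back to \cite{Tsu86} and is also the basis of \cite{CG26}. Lemma~\ref{lem:double} is an elementary form of \cite[Cor.~3.3]{CG26}, and Lemma~\ref{lem:N} corresponds to the easy inclusion in \cite[Th.~E]{CG26}. Determinants are used in a way similar to Proposition~\ref{prop:bases} in \cite{CFG19}, and our $p_1,q_1,r_1$ come from the brackets of Satoh \cite{Sat86}.

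\section{Review of the results of Tsuyumine and Igusa}

\subsection{Tsuyumine's generators}
All weights are even, and the index of a modular form is its weight. The normalizations in \cite{Tsu86} and \cite{LR} differ by non-zero constants, which play no role. We write $\doteq$ for equality up to such a constant.

\begin{theorem}[{Tsuyumine \cite[Sec.~20]{Tsu86}}]\label{th:tsu}
The algebra $R$ is generated by $34$ explicit forms of weight at most $48$, among them $\gamma_{26}$ and $\chi_{28}$. Those of weight $30$ are $\alpha_{30}$ and $\delta_{30}$, and those of weight at most $24$ are
\begin{equation}\label{eq:16}
\alpha_4,\ \alpha_6,\ \alpha_{10},\ \alpha_{12},\ \alpha'_{12},\ \beta_{14},\ \alpha_{16},\ \beta_{16},\ \chi_{18},\ \alpha_{18},\ \alpha_{20},\ \gamma_{20},\ \beta_{22},\ \beta'_{22},\ \alpha_{24},\ \gamma_{24}.
\end{equation}
The Hilbert series of $R$ is\footnote{See \cite[Sec.~2.2]{LR} for a misprint in the denominator given in \cite{Tsu86}.}
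\[
\frac{1+T^6+T^{10}+T^{12}+3T^{16}+2T^{18}+2T^{20}+5T^{22}+4T^{24}+5T^{26}+7T^{28}+6T^{30}+\cdots}{(1-T^4)(1-T^{12})^2(1-T^{14})(1-T^{18})(1-T^{20})(1-T^{30})}.
\]
\end{theorem}

The Hilbert series of $R/\chi_{18}R$ is therefore
\begin{equation}\label{eq:hilb}
\frac{1+T^{10}+T^{14}+2T^{16}+T^{18}+3T^{20}+2T^{22}+3T^{24}+3T^{26}+3T^{28}+6T^{30}+O(T^{32})}{(1-T^4)(1-T^6)(1-T^{12})^2}.
\end{equation}

\subsection{Igusa's morphism}\label{sec:igusa}
Evaluating a modular form of degree $g$ on the curve $w^2=F(Z)$, with the differentials $Z^idZ/w$ for $i<g$, defines a morphism $\rho$ to the invariants of binary forms of degree $2g+2$. We use the following facts from \cite{Igu67}.

For $g=1$ and $F=\prod_{i=1}^3(Z-t_i)$, the image is $E=\C[x,y]$, where
\[
x=\sum t_i^2-\sum_{i<k}t_it_k,\qquad y=\prod_i(3t_i-t_1-t_2-t_3)
\]
have weights $4$ and $6$. The discriminant is $\Delta=4x^3-y^2$, up to a constant.

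For $g=2$, the forms of even weight are identified with a polynomial ring $K=\C[p,q,r,\delta]$ of invariants of sextics. The weights, equal to the degrees, are $4,6,12,10$, and $\delta$ is the discriminant. Restriction to products of elliptic curves kills $\delta$ and maps $\C[p,q,r]$ isomorphically onto $\bigoplus\operatorname{Sym}^2E_l$. Every invariant of even degree lies in $K[1/\delta]$. Every invariant of odd degree is divisible by the skew invariant $W$ of degree $15$. In terms of the roots, $W$ is the product of the $3\times3$ determinants with rows $(1,z_a+z_b,z_az_b)$, over the $15$ partitions into pairs $\{a,b\}$.

For $g=3$, the map $\rho$ sends $R_k$ to invariants of octics of degree $3k/2$, and its kernel is $\chi_{18}R$. Let $D$ be the discriminant of octics, of degree $14$. By \cite[Sec.~23--26]{Tsu86} (see also \cite[Sec.~3.3]{LG}), $\rho(\chi_{28})\doteq D^3$, and $D^3$ divides $\rho(\delta_{30})$.

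We also need the standard degeneration \cite[Cor.~3.2]{Fay73}. Let $F_\lambda=\prod_{i=1}^3(1-\lambda t_iZ)\,Q(Z)$, with $Q$ monic of degree $2g-1$. As $\lambda\to0$, the curve tends to the union of $w^2=\prod(Z-t_i)$ and $w^2=Q(Z)$, glued at infinity. Its differentials tend to theirs, up to sign, once the last one is multiplied by $\lambda^{1/2}$. The off-diagonal block of the period matrix is $z=\lambda^{1/2}(v+o(1))$, where $v$ is a constant times the product of the values at infinity of the normalized differentials of the two curves. A form $f$ of weight $k$ is even in $z$. If its Taylor expansion in $z$ starts with $f_{2j}$, in degree $2j$, then
\begin{equation}\label{eq:fay}
\rho(f)(F_\lambda)\doteq\lambda^{k/2+j}\,\bigl(f_{2j}(v)+o(1)\bigr),
\end{equation}
where $f_{2j}$ is evaluated on the two curves. For $g=3$, $f_{2j}$ is a vector-valued form of degree $2$. Hence $f_{2j}(v)$ is the value at the root $\infty$ of a covariant of order $2j$ of $Q$, viewed as a sextic \cite{CFG17}.

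\section{A dictionary between modular forms and semi-invariants of quintics}\label{sec:dict}

\subsection{Leading terms}
The \emph{order} of a symmetric function of some roots is its order of vanishing along the locus where three of them coincide. For an integer $j$ and a weight $l=2n$, we define two spaces:
\begin{itemize}
\item $S^j_l$ consists of the invariants of octics of degree $3n+j$ and order $\ge n$;
\item $L_{j,l}$ consists of the symmetric, translation invariant forms in $u_1,\dots,u_5$ of degree $4n+j$ and order $\ge n$.
\end{itemize}
Let $S^j$ and $L_j$ be their sums over $l$. Both indices add under multiplication. By \eqref{eq:fay} we have $\rho(R)\subset S^0$, and evaluation at $\prod(Z-u_m)$ embeds $K$ in $L_0$. For a graded space $N$, put $E\seg N=\bigoplus E_l\otimes N_l$.

For $I\in S^j_l$, let $I(t,u)$ be its value at $\prod_{i=1}^3(1-t_iZ)\prod_{m=1}^5(Z-u_m)$. It is homogeneous of degree $\deg I$ if the $u_m$ have degree $1$ and the $t_i$ have degree $-1$. Invariance under translations gives
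\begin{equation}\label{eq:transl}
\sum\partial_{u_m}I=\sum t_i^2\,\partial_{t_i}I-(\deg I)\Bigl(\sum t_i\Bigr)I,
\end{equation}
and the same holds with $t$ and $u$ exchanged. So the part of degree $n$ in $t$, which is the lowest possible, is translation invariant in $t$ and in $u$. We call it $\lead I$. We call $\nxt I$ the part of degree $n+1$, restricted to $\sum t_i=\sum u_m=0$ and then extended by translation invariance. Since $I$ has order $\ge n$ in $u$, we get
\[
\lead I\in E_l\otimes L_{j,l},\qquad \nxt I\in E_{l+2}\otimes L_{j+1,l}.
\]
The map $\lead$ is multiplicative, and $\nxt(IJ)=\lead I\cdot\nxt J+\nxt I\cdot\lead J$.

\begin{lemma}\label{lem:double}
Let $I\in S^j_{2n}$ with $n\geq0$, and let $Q$ be a generic sextic. Then $I((Z-s)^2Q)=Q(s)^nC(s)$ with $\deg C\le 2j$. In particular, $D$ divides $I$ if $j<0$.
\end{lemma}
\begin{proof}
The left side has degree at most $6n+2j$ in $s$, and vanishes to order $\ge n$ at each root of $Q$.
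\end{proof}

Put $H^j=D^jS^j$ for $0\le j\le3$, and $H^4=D^3S^0$. As $D$ has order $6$, we have $S^0=H^0\supset\dots\supset H^4$. We say that $f=D^jI$ with $I\in S^j_l$ is taken at \emph{level} $j$. Its weight is $l+10j$, and we put $\lead_jf=\lead I$ and $\nxt_jf=\nxt I$, omitting $j$ when it is clear. If $\lead I=0$, then $I\in S^{j-3}$. So Lemma~\ref{lem:double} shows that the kernel of $\lead_j$ is $H^{j+1}$ for $j\le3$. Moreover
\begin{equation}\label{eq:connect}
\nxt_jf\doteq\Delta\,\delta\,\lead_{j+1}f\qquad(f\in H^{j+1},\ j\le2).
\end{equation}

\subsection{Symbols}
To compute in $L_j$, we let three more roots collide. Write $u=(\eps_1,\eps_2,\eps_3,u_4,u_5)$ and
\begin{gather*}
\xi=x(\eps),\qquad \eta=y(\eps),\qquad e=u_4+u_5,\qquad d=u_4u_5,\\
X=x(0,u_4,u_5)=e^2-3d,\qquad Y=y(0,u_4,u_5)=3eX-e^3.
\end{gather*}
We expand elements of $\C[e,d]$ in the basis $1,e,e^2$ over $\C[X,Y]$, and $\partial_e$ refers to this expansion. The \emph{symbol} $\bar b$ of $b\in L_{j,2n}$ is its part of degree $n$ in $\eps$, divided by $d^n$. We extend this map $E$-linearly. On $K$ it is the restriction to products of elliptic curves, by \eqref{eq:fay} and the substitution $Z\mapsto1/Z$. We may therefore choose $p,q,r$ so that
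\[
\bar p=\xi X,\qquad \bar q=\eta Y,\qquad \bar r=\xi^3Y^2+\eta^2X^3.
\]
The symbol of $\delta\in L_{0,10}$ is zero. We write $\delta_*$ for $\delta$ regarded as an element of $L_{-4,12}$.

The substitution $Z\mapsto d/Z$ gives
\begin{equation}\label{eq:sym}
I(t;\eps,u_4,u_5)=I(\eps/d;\,dt,u_4,u_5).
\end{equation}
Hence $\lead I$ is \emph{symmetric}, meaning that its symbol is invariant under $(x,y)\leftrightarrow(\xi,\eta)$.

Let $u_0$ be the mean of the $u_m$. The derivation $b'=15\sum(u_m-u_0)^2\partial_{u_m}b$ maps $L_{j,l}$ to $L_{j+1,l}$ and kills $\delta$. Let $\vartheta$ be the derivation with
\[
\vartheta e=2X-e^2,\qquad \vartheta X=Y,\qquad\vartheta Y=6X^2,\qquad \vartheta\xi=\vartheta\eta=0.
\]
On symmetric forms of degree $m$ in $u_4,u_5$ we have $3(u_4^2\partial_{u_4}+u_5^2\partial_{u_5})=\vartheta+2me$. Since $u_0=e/5$ at $\eps=0$, the derivation acts on symbols of elements of $L_{j,2n}$ by
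\begin{equation}\label{eq:der}
h'=5\,\vartheta h+(n+4j)\,e\,h.
\end{equation}

In weights $4$ and $6$, the next term can be computed from the leading term. Put $x^+=y$ and $y^+=6x^2$.

\begin{lemma}\label{lem:next}
Let $(n,g)$ be $(2,x)$ or $(3,y)$, let $0\le j\le2$ and let $I\in S^j_{2n}$. Write $\lead I=g\,b$ and $45\nxt I=g^+b^+$. If $b$ and $b^+$ have symbols $g(\eps)h$ and $g(\eps)h^+$, then
\[
n\,h^+=2h'-18j\,e\,h+45(e^2-X)\,\partial_eh.
\]
\end{lemma}
\begin{proof}
We work on $\sum t_i=\sum\eps_i=0$, where $\sum t_i^2\partial_{t_i}g=g^+/3$. By \eqref{eq:transl}, the part of $I$ of degree $n+1$ in $t$ is $\frac13g^+(b^+/15+u_0b)$. So \eqref{eq:sym} gives
\begin{equation}\label{eq:jet}
b=g(\eps)\,d^nh+\tfrac13\,g^+(\eps)\,d^{n-1}h_1+O(\eps^{n+2}),\qquad h_1=h^+/15+eh/5.
\end{equation}
On the other hand, $b(s,s,z_1,z_2,z_3)$ is divisible by $\prod(s-z_i)^n$. It has degree at most $3n+j$ in $s$, because it vanishes to order $n$ at $z=0$. The quotient is thus a polynomial of degree at most $j$ in $\sum z_i-3s$ over $\C[x(z),y(z)]$. Taking $z=(0,u_4,u_5)$ identifies it:
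\[
b(s,s,0,u_4,u_5)=g(1,1,0)\,s^n(u_4-s)^n(u_5-s)^n\,h(e-3s,X,Y).
\]
Now translate the five roots by $-2s/3$, apply \eqref{eq:jet} and compare the coefficients of $s^{n+1}$. We have $g^+=-ng$ at $(1,1,0)$. With $\nabla=\partial_{u_4}+\partial_{u_5}$, we get
\[
-\tfrac23\nabla(d^nh)-\tfrac n3\,d^{n-1}h_1=-ned^{n-1}h-3d^n\partial_eh,
\]
that is, $nh_1=neh-2d\nabla h+9d\,\partial_eh$. Euler's identity and \eqref{eq:der} give $15d\nabla h=(6n+9j)eh-h'$, and the formula follows.
\end{proof}

\subsection{The form $\gamma_{26}$}
Let $\theta_m$ be the theta constant whose characteristic is given by the six binary digits of $m$. In the transcription \cite[Tables~2 and~3]{LR} of Tsuyumine's definition, $\gamma_{26}$ is proportional to the sum of the translates under $\Gamma_3/\Gamma_3(2)$ of $\Psi=(\theta_{28}\theta_{31})^4\chi_{18}\Theta_2\Theta_3/\Theta_1$. Here $\chi_{18}$ is the product of the $36$ even theta constants, and
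\begin{gather*}
\Theta_1=\theta_0\theta_3\theta_{28}\theta_{31}\theta_{33}\theta_{34}\theta_{61}\theta_{62},\qquad
\Theta_2=\theta_5\theta_6\theta_{28}\theta_{31}\theta_{33}\theta_{34}\theta_{56}\theta_{59},\\
\Theta_3=\theta_0\theta_1\theta_2\theta_3\theta_{32}\theta_{33}\theta_{34}\theta_{35}
\end{gather*}
are products over maximal syzygetic sets.

\begin{lemma}\label{lem:26}
We have $\rho(\gamma_{26})\in H^2$ and $\lead_2\rho(\gamma_{26})\doteq y\,q_2$, where $q_2\in L_{2,6}$ has symbol $\eta(XY+eX^2)$.
\end{lemma}
\begin{proof}
We must sum $\Psi$ over the level $2$ structures of a hyperelliptic curve. Exactly one even theta constant vanishes, and $\Psi=0$ unless it is $\theta_{61}$ or $\theta_{62}$. Exchanging the last two coordinates of $\C^3$ fixes $\Psi$ and swaps these two cases. So we may assume $\theta_{61}=0$. Such structures correspond to the orderings of the eight roots.

We use Thomae's formula \cite[Ch.~IIIa, \S\S6, 8]{Mum84}. The other $35$ constants correspond to the partitions of the roots into two quadruples, and $\theta_m^4$ is proportional to the product of the differences $(ik)$ of roots on the same side. Of the $135$ maximal syzygetic sets, $30$ consist of $\theta_{61}$ and the seven partitions into parallel planes for an identification of the roots with $\mathbb F_2^3$. The other $105$ consist of the eight partitions that separate all pairs of a perfect matching.

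Use the identification given by $\Theta_1$. Adding characteristics, we find coordinates in which $\theta_{62},\theta_{28},\theta_{31},\theta_{33},\theta_{34},\theta_0$ correspond to the linear forms $\nu_1,\nu_2,\nu_1+\nu_2,\nu_3,\nu_1+\nu_3,\nu_2+\nu_3$. The matchings of $\Theta_2$ and $\Theta_3$ are then the translations by $(0,1,1)$ and $(0,0,1)$. Every difference $(ik)$ has exponent $(15-3)/4=3$ in $\chi_{18}/\Theta_1$. It has exponent $1$ in $\Theta_2$ and in $\Theta_3$, except that the matched pairs have exponent $0$. Numbering the plane $\nu_1=0$ by $1,\dots,4$, we obtain
\[
\Psi\doteq D^2\cdot(12)^2(34)^2(13)(24)\cdot(56)^2(78)^2(57)(68)\cdot\prod_{i\le4<k}(ik)^2 .
\]
The constant does not depend on the ordering, because the space of ordered roots is connected. The symmetrization of $(12)^2(34)^2(13)(24)$ is $\pm4$ times the product of the differences of $(12)(34)$, $(13)(42)$ and $(14)(23)$. This product is the cubic invariant $J$ of the quartic. Hence
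\[
\rho(\gamma_{26})\doteq D^2\sum_{F=F_1F_2}\Res(F_1,F_2)^2J(F_1)J(F_2),
\]
where the sum is over the $35$ factorizations into two quartics.

A term has order $4$ along a triple of roots that it splits, and order $3$ otherwise. So the sum lies in $S^2_6$, and only the two terms that split neither $t$ nor $\eps$ contribute to the symbol. They give $y\eta\,(u_4-u_5)^2(u_4^3+u_5^3)=\frac13y\eta\,(XY+eX^2)$.
\end{proof}

\subsection{Bases of the modules $L_j$}
Let $a=\frac{15}2\sum(u_m-u_0)^2$. We define
\[
c=a'/27,\quad p_1=p',\quad p_2=(p_1'-2ap)/40,\quad q_1=q'/3,\quad q_3=3q_2^+,\quad r_1=r',
\]
where $q_2^+$ comes from the invariant of Lemma~\ref{lem:26}. Formula \eqref{eq:der} and Lemma~\ref{lem:next} give the symbols in Table~\ref{tab}, whose last line fixes the scaling of $\delta$. The table also lists their values at the three points
\[
(\xi,\eta,e,X,Y)=(0,1,0,1,0),\quad(0,1,\sqrt3,1,0),\quad(1,0,1,0,-1),
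\]
where $\bar p=\bar q=0$ and $\bar r=1$.

\begin{table}[htbp]
\[
\begin{array}{c|r|r|l|ccc}
 &j&l&\text{symbol}&\multicolumn{3}{c}{\text{values}}\\\hline
a&2&0&e^2+5X&5&8&1\\
c&3&0&Y+2eX&0&2\sqrt3&-1\\
p_1&1&4&\xi(5Y+2eX)&0&0&-5\\
p_2&2&4&\xi(4X^2+eY)&0&0&-1\\
q_1&1&6&\eta(10X^2+eY)&10&10&0\\
q_2&2&6&\eta(XY+eX^2)&0&\sqrt3&0\\
q_3&3&6&\eta(35X^3+10Y^2+6eXY+21e^2X^2)&35&98&0\\
r_1&1&12&15(4\xi^3+\eta^2)X^2Y+6e\bar r&0&6\sqrt3&6\\
\delta_*&-4&12&(\eta^2-4\xi^3)(4X-e^2)&4&1&4
\end{array}
\]
\caption{Elements of $L_{j,l}$ and their symbols}\label{tab}
\end{table}

\begin{proposition}\label{prop:bases}
The $K$-modules $L_0,\dots,L_3$ are free, with bases
\[
\begin{array}{lll}
L_0:&1;&\delta_*a^2,\ \delta_*ap_2,\ \delta_*aq_2,\ \delta_*ap_1^2,\ \delta_*aq_1^2,\\
L_1:&p_1,\ q_1,\ r_1;&\delta_*ac,\ \delta_*aq_3,\ \delta_*ap_1p_2,\\
L_2:&a,\ p_2,\ q_2,\ p_1^2,\ q_1^2;&\delta_*a^2q_1^2,\\
L_3:&c,\ ap_1,\ aq_1,\ q_3,\ p_1p_2,\ ar_1.&
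\end{array}
\]
The kernel of the symbol map on $L_j$ is $\delta L_j$.
\end{proposition}
\begin{proof}
We first show that the six symbols in each line are independent over $\C[\bar p,\bar q,\bar r]$. The elements $\bar p,\bar q$ are a regular sequence in $\C[\xi,\eta,e,X]$. So the terms of lowest degree in $\bar p,\bar q$ of a relation give a homogeneous relation over $\C[\bar r]$ modulo $(\bar p,\bar q)$. It involves a single class of weights modulo $12$. By Table~\ref{tab}, no element vanishes at all three points, and the classes with several elements have the values
\[
\begin{array}{ll}
L_0:&\{(1,1,1),(100,64,4),(2000,800,0)\},\\
L_1:&\{(10,10,0),(700,784,0)\},\quad\{(0,6\sqrt3,6),(0,16\sqrt3,-4)\},\\
L_2:&\{(5,8,1),(100,100,0),(10000,6400,0)\},\\
L_3:&\{(50,80,0),(35,98,0)\},\quad\{(0,2\sqrt3,-1),(0,48\sqrt3,6)\}.
\end{array}
\]
Each family is linearly independent. Hence the symbols are independent, and the six elements are independent over $K$.

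To see that they generate, take a sextic with roots $z_1,\dots,z_6$ and send each root in turn to infinity. For $b\in L_{j,l}$, put
\[
b^{[m]}=Q_m^{\,l+j}\;b\Bigl(\frac1{z_m-z_i}:i\ne m\Bigr),\qquad Q_m=\prod_{i\ne m}(z_m-z_i).
\]
For $b\in K$ this is the invariant $b$ itself. A unimodular M\"obius transformation, with denominator $\gamma_i$ at $z_i$, multiplies $b^{[m]}$ by $\gamma_m^{-2j}\prod_i\gamma_i^{-l-j}$. The quotient of two such vectors of equal weight therefore consists of the six conjugates under $\mathfrak S_6$ of a M\"obius invariant function. By Galois theory, homogeneous elements of $L_j$ are independent over $K$ if and only if their vectors are independent over $\C(z)$.

Let $b_1,\dots,b_6\in L_j$ be homogeneous, with weights of sum $\ell$. Then $\det(b_i^{[m]})$ is an alternating invariant of degree $\ell+8j$, regular where $\delta\neq0$. Where a factor of $W$ vanishes, we may assume that $z\mapsto-z$ swaps the roots in pairs. The rows then agree in pairs up to sign, so $W^3$ divides the determinant.

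Now let $z_1,z_2,z_3$ collide. Then $b^{[m]}$ vanishes to order at least $l/2$ for $m\ge4$. For $m\le3$, homogeneity gives the bound $2(l+j)-(2l+j)+l/2=l/2+j$. Exactly six factors of $W$ vanish, each simply, and $\sqrt\delta$ has order $3$. Thus $\det(b_i^{[m]})/(\sqrt\delta\,W^3)$ is an element of $K[1/\delta]$ of degree $\ell+8j-50$ and order at least $\ell/2+3j-21$. On $K[1/\delta]$, the order minus half the degree is the $\delta$-adic valuation, since $\bar p,\bar q,\bar r$ are algebraically independent. Consequently
\[
\det(b_i^{[m]})\in\sqrt\delta\;W^3\,\delta^{4-j}\,K_{\ell+18j-90}.
\]
In each of our lists $\ell=90-18j$, so the last factor is a non-zero constant. Cramer's rule shows that the list generates $L_j$.
\end{proof}

For $j\le2$, let $N_j\subset L_j$ be the summand spanned by the $2j+1$ elements before the semicolon. Let $N_3=L_3$.

\begin{lemma}\label{lem:N}
If $f\in\rho(R)\cap H^j$ and $j\le3$, then $\lead_jf\in E\seg N_j$.
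\end{lemma}
\begin{proof}
For $j=0$ this is \eqref{eq:fay}, and for $j=3$ there is nothing to prove. For $j=1,2$, let $V_j\subset L_j$ be the submodule of those $b$ for which the $b^{[m]}$ are the values at the $z_m$ of a polynomial of degree $\le2j$. Its rank is at most $2j+1$. A binary quadratic form that vanishes in the six Weierstrass directions is zero, so \eqref{eq:fay} shows that the Taylor expansion of a preimage of $f$ starts in degree $\ge2j$. It then gives $\lead_jf\in E\seg V_j$. As $N_j$ is a summand of rank $2j+1$, it suffices to prove $N_j\subset V_j$. By Lagrange interpolation, this means that $\sum_mz_m^ib^{[m]}/Q_m=0$ for $0\le i\le4-2j$ and $b$ in the basis of $N_j$.

For $j=1$ we have $b\doteq\psi'$ with $\psi\in K_l$, and $b^{[m]}/Q_m\doteq\psi\,\partial_{z_m}\log(\psi^{10}/\delta^l)$. The three equations express the M\"obius invariance of $\psi^{10}/\delta^l$. For $j=2$, the sum is an invariant of odd degree $l+1$ and order $\ge l/2$, regular where $\delta\ne0$. As above it lies in $W\delta K_{l-24}$, which is zero for $l\le12$.
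\end{proof}

\subsection{Symmetric elements}
Let $U^j$ be the space of symmetric elements of $E\seg N_j$. It contains the leading terms of $\rho(R)\cap H^j$. Let $N_j^0$ be the $\C[p,q,r]$-span of the basis of $N_j$, and let $\Sigma^j$ be the symmetric part of $E\seg N_j^0$. Then
\[
U^j=\Sigma^j\oplus(E\seg\delta N_j).
\]
These are modules over
\[
P=\C[xp,\,yq,\,\sigma_1,\,\sigma_2],\qquad\sigma_1=x^3q^2+y^2r,\quad\sigma_2=y^2p^3+x^3r.
\]
The symbols of $\sigma_1,\sigma_2,(xp)^3$, divided by that of $(yq)^2$, are the elementary symmetric functions of $x^3/y^2$, $\xi^3/\eta^2$ and $X^3/Y^2$. So $P$ is a polynomial ring, and $M_m=\bigoplus_sE_{m+s}\otimes\C[p,q,r]_s$ is a $P$-module of rank $3$. Each of $E\seg N_j^0$ and $E\seg\delta N_j$ is a direct sum of modules $M_m$. In the first, $m\in\{0,4,6,8,12\}$. In the second, $m=10$ or $m\ge14$. Let $P_+$ be the ideal of elements of positive weight.

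\begin{lemma}\label{lem:M}
If $m=10$ or $m\ge14$, then $M_m$ is generated by $E_m$ and its monomials of the form $x^\alpha q$, $y^\beta p$, $y^\beta p^2$. If $m\in\{0,4,6,8,12\}$, then $M_m$ is free, and its generators outside $E_m$ have weight at least $12$.
\end{lemma}
\begin{proof}
Modulo $P_+M_m$, we may use $xp=yq=0$, $y^2r=-x^3q^2$ and $x^3r=-y^2p^3$. A monomial containing $r$ has weight at least $12$ and different from $14$, so it is divisible by $x^3$ or $y^2$. We can thus eliminate $r$. What remains is $E_m$ and the monomials $x^\alpha q^\nu$ and $y^\beta p^\mu$. The same rules give
\[
x^3q^3=y^2p^4=0,\qquad x^6q^2=y^4p^3,\qquad x^7q^2=y^5p^3=0.
\]
This proves the first claim. In the second case three generators are left, and the rank is $3$.
\end{proof}

\begin{proposition}\label{prop:sigma}
The $P$-modules $\Sigma^j$ have the bases
\[
\begin{array}{ll}
\Sigma^0:&1,\\
\Sigma^1:&xp_1,\ yq_1,\ \sigma_1',\ \sigma_2',\\
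\Sigma^2:&a,\ xp_2,\ yq_2,\ x^2p_1^2,\ y^2q_1^2,\ \varphi_1,\ \varphi_2,\\
\Sigma^3:&c,\ axp_1,\ ayq_1,\ yq_3,\ x^2p_1p_2,\ a\sigma_1',\ a\sigma_2',\ x^3p_1^3,\ y^2q_1q_2.
\end{array}
\]
Here $\varphi_1,\varphi_2$ are any elements of $U^2$ of weight $12$ such that
\begin{equation}\label{eq:phi}
\varphi_1\equiv x^3(20qq_2+31aq^2-6q_1^2)\bmod y,\qquad\varphi_2\equiv y^2p\,(5pp_2-29ap^2+p_1^2)\bmod x.
\end{equation}
\end{proposition}

Such elements are constructed in Section~\ref{sec:symm}, before the basis of $\Sigma^2$ is used.

\begin{proof}
The listed elements are symmetric, since \eqref{eq:der} preserves symmetry. An element of $\Sigma^j$ is determined by the coefficients of $1,e,e^2$ in its symbol, and each coefficient ranges over a $P$-module of rank at most $3$. For $j\le2$, Table~\ref{tab} shows that the symbol has degree $\le j$ in $e$, and that the coefficient of $e^j$ lies in $E\otimes\C[\bar p,\bar q,\bar r]$. That coefficient is then symmetric in all three pairs of variables, so it ranges over a module of rank at most $1$. Hence the $\Sigma^j$ have ranks at most $1,4,7,9$.

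It now suffices to show that each list is part of a basis of the free module $E\seg N_j^0$. The listed elements of weight $<12$ are its generators of those weights. So we must show that the elements of weight $12$ are linearly independent modulo $P$-multiples of the others.

For $j=1$, their coefficients of $r_1$ are $y^2$ and $x^3$.

For $j=2$, consider the coefficient of $x^3\eta^2$ in the symbol, which equals that of $y^2\xi^3$. For the $P$-multiples it lies in $(e^2+5X)\langle X^3,Y^2\rangle$. Modulo this space, $\varphi_1$ and $\varphi_2$ give
\[
50X(Y^2-2eXY-12X^3)\qquad\text{and}\qquad25XY(Y+eX).
\]
These have no term in $e^2$ and are not proportional. The remaining element $y^2q_1^2$ gives zero, and it is detected by its coefficient of $q_1^2$.

For $j=3$, the same coefficient in a relation reads
\[
(e^2+5X)(5\vartheta h+6eh)=(Y+2eX)\,\tilde h,\qquad h,\tilde h\in\langle X^3,Y^2\rangle,
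\]
where $h$ records the coefficients of $a\sigma'_1$ and $a\sigma_2'$. The term in $e^2$ gives $\vartheta h=0$. Then $6h(8eX-Y)=(Y+2eX)\tilde h$, so $h=\tilde h=0$, and no multiple of $c\sigma_1$ or $c\sigma_2$ occurs either. Finally consider the coefficients of $x^3\xi^3$ and $y^2\eta^2$. For the remaining $P$-multiples they are divisible by $X$ and by $Y$ respectively, whereas $X\nmid\bar p_1^{\,3}$ and $Y\nmid\bar q_1\bar q_2$.
\end{proof}

\section{A minimal set of generators}\label{sec:gen}

Let $A$ be the image under $\rho$ of the algebra generated by the $16$ forms \eqref{eq:16} together with $\gamma_{26}$, $\chi_{28}$ and $\alpha_{30}$. Put $G^j=\lead_j(A\cap H^j)\subset U^j$ for $j\le3$. We have $G^iG^j\subset G^{i+j}$ when $i+j\le3$. Our aim is to show that $G^j=U^j$. For $g\in G^j$, we write $[g]$ for any element of $A\cap H^j$ with leading term $g$.

\subsection{Forms of small weight}
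In weights $k\le24$ we have $A_k=\rho(R_k)$ and $H^3=0$. In this range, Lemma~\ref{lem:M} and Proposition~\ref{prop:sigma} show that $U^0$, $U^1$ and $U^2$ are generated over $P$ by
\[
1,\ xy\delta,\ x^4\delta q,\ y^3\delta p^2,\ x^5\delta^2,\ x^2y^2\delta^2,\ y^4\delta^2p;\qquad xp_1,\ yq_1,\ \sigma_1',\ \sigma_2',\ x^2y\delta p_1;\qquad a,\ xp_2.
\]
The corresponding weights $k=l+10j$ are $0,10,16,18,20,20,24$; $14,16,22,22,24$; $20,24$. They match the numerator of \eqref{eq:hilb}. Counting dimensions, we get $G^j=U^j$ for $k\le24$. In particular $P\subset G^0$ and $\Sigma^1\subset G^1$. By Lemma~\ref{lem:26}, we also have $yq_2\in G^2$.

The symbol map is injective in weights $<10$. So Lemma~\ref{lem:next}, applied to $[xp]$, $[xp_1]$, $[yq]$, $[yq_1]$ and $[yq_2]$, gives
\begin{equation}\label{eq:plus}
p^+=p_1,\quad p_1^+=-5p_2+29ap,\quad q^+=2q_1,\quad 3q_1^+=20q_2+31aq,\quad 3q_2^+=q_3.
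\end{equation}
By Proposition~\ref{prop:bases},
\begin{equation}\label{eq:ten}
\nxt[xy\delta]\in E_{12}\otimes L_{1,10}=E_{12}\otimes\langle qp_1,pq_1\rangle.
\end{equation}

Let $\omega$ denote evaluation at $(x,y)=(0,1)$ and at the quintic $Z^5-1$. It kills $E_l\otimes L_{j,l}$ unless $6\mid l$ and $5\mid 2l+j$.

\subsection{Leading terms divisible by $\delta$}

\begin{proposition}\label{prop:delta}
Let $0\le j\le3$. If $G^i=U^i$ for all $i<j$ and $\Sigma^j\subset G^j$, then $G^j=U^j$.
\end{proposition}
\begin{proof}
Put $p_0=p$ and $q_0=q$. Consider a monomial of $E\seg\delta N_j$ that involves neither $r$ nor $r_1$, and has at most four factors $p_i$ and two factors $q_i$. We claim that it is a product of the elements
\[
a,\ c,\ xp_i,\ yq_i,\qquad xy\delta,\ x^5\delta^2,\ y^5\delta^3
\]
and of the \emph{special} monomials
\[
x^4\delta q_i,\qquad y^3\delta p_ip_k,\qquad y^4\delta^2p_i.
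\]
To see this, remove the factors $a,c,xp_i,yq_i$ as long as possible. If only $x,y,\delta$ remain, we have a product of $xy\delta$, $x^5\delta^2$ and $y^5\delta^3$. Otherwise, for some $n\geq1$, we are left with $x^\alpha\delta^n$ times $\nu$ factors $q_i$, or with $y^\beta\delta^n$ times $\mu$ factors $p_i$. Comparing weights gives $\nu\equiv n\bmod2$ in the first case and $\mu\equiv2n\bmod3$ in the second. Since $\nu\le2$ and $\mu\le4$, we get $\nu\le n$ and $\mu\le2n$ respectively. So these factors can be absorbed into special monomials, which proves the claim.

By Lemma~\ref{lem:M}, such monomials generate $E\seg\delta Kb$ for each basis element $b$ of $N_j$ of weight at most $8$. For $j\geq1$ there is one more basis element $b$, of weight $12$. The coefficients of $b$ in the elements of $\Sigma^j$ of weight $12$ span $E_{12}$, and $E_{12}E_s=E_{s+12}$ for $s\ge10$. Hence $\Sigma^j\cdot(E\seg\delta K)$ covers this last summand modulo the others. It remains to obtain $y^5\delta^3$ and the special monomials of level $j$.

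Let $j=0$. The special monomials have weight at most $24$, so they lie in $G^0$. Thus $U^0_{30}$ is spanned by $y^5\delta^3$ and by products of elements of $G^0$ of smaller weight, and $\omega$ kills these products. By \eqref{eq:fay}, $\omega\circ\lead_0\circ\rho$ is the evaluation at a point of the Siegel space. Modular forms of positive weight have no common zero \cite{Bai58}, so one of the $34$ generators does not vanish there. Its weight must be $30$. It is not $\delta_{30}$, whose image is divisible by $D^3$. So it is $\alpha_{30}$, and $y^5\delta^3\in G^0$.

Let $j\ge1$. The special monomials have weights $16$, $18$ and $24$, and we treat them in this order. The claim applies to every monomial of $E\seg\delta N_j$ of these weights. So at each step, all the other monomials of the same weight already lie in $G^j$. The following elements of $A$, taken at level $j-1$, have leading term zero. Leibniz's rule and \eqref{eq:connect} give their leading terms at level $j$, up to non-zero constants:
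\[
\begin{array}{lll}
{[x^5\delta^2][yq_i]-[xy\delta][x^4\delta q_i]}&\longmapsto\quad x^4(\delta q_i^+-\psi q_i)&\bmod y,\\[2pt]
{[y^4\delta^2p_k][xp_i]-[xy\delta][y^3\delta p_ip_k]}&\longmapsto\quad y^3p_k(\delta p_i^+-\psi p_i)&\bmod x,\\[2pt]
{[y^5\delta^3][xp_i]-[xy\delta][y^4\delta^2p_i]}&\longmapsto\quad y^4\delta(\delta p_i^+-\psi p_i)&\bmod x.
\end{array}
\]
Here $i\le2$ in the first line and $i,k\le1$ in the others. In each line $\psi\in\langle qp_1,pq_1\rangle$, by \eqref{eq:ten}. The term containing $\psi$ has its coefficient in $(p,q)L_j$, and even in $(p,q)^2L_j$ in the second line when $j\le2$. So its expansion in the basis contains no special monomial. By \eqref{eq:plus}, each of the three leading terms therefore contains exactly one special monomial, namely $x^4\delta q_{i+1}$, $y^3\delta p_{i+1}p_k$ and $y^4\delta^2p_{i+1}$. Every special monomial of level $j$ arises in this way.
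\end{proof}

\subsection{The remaining leading terms}\label{sec:symm}

\begin{proposition}\label{prop:all}
We have $G^j=U^j$ for $0\le j\le3$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:delta}, it suffices to prove successively that $\Sigma^j\subset G^j$. We know this for $j=0,1$. In the lists of Proposition~\ref{prop:sigma}, the only elements that are not products of known ones are $\varphi_1$, $\varphi_2$, $c$ and $yq_3$.

\emph{The elements $\varphi_1$ and $\varphi_2$.} At level $1$, the forms
\[
[x^4\delta q][yq_1]-[yq][x^4\delta q_1],\qquad[y^3\delta p^2][xp_1]-[xp][y^3\delta pp_1]
\]
have leading term zero. Up to constants, their next terms are $x^6\delta(qq_1^+-q^+q_1)$ modulo $y$ and $y^4\delta p(pp_1^+-p^+p_1)$ modulo $x$. By \eqref{eq:connect} and \eqref{eq:plus}, suitable multiples of their leading terms at level $2$ satisfy \eqref{eq:phi}. Hence $G^2=U^2$.

\emph{The element $c$.} Comparing symbols, we find a constant $\kappa$ such that
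\begin{equation}\label{eq:rel}
p_1q_1=5qp_2+20pq_2+2apq+\kappa\,a\delta.
\end{equation}
So the form
\[
f=[xp_1][yq_1]-5[yq][xp_2]-20[xp][yq_2]-2[a][xp][yq]-\kappa[a][xy\delta]
\]
lies in $H^3$, and $\lead_3f\in\C c$. We must show that $\nxt_2f\ne0$. Note that $\nxt[a]=0$, because $E_2=0$. Modulo $(p,q)L_3$, formulas \eqref{eq:plus} and \eqref{eq:ten} give
\[
45\nxt_2f\equiv-5y^2(p_2q_1+4p_1q_2)+20x^3(2p_1q_2-3p_2q_1).
\]
Suppose that $\nxt_2f=0$. Then $p_2q_1$ and $p_1q_2$ lie in $(p,q)L_3$. Differentiating \eqref{eq:rel} shows that $\kappa c\delta$ lies there too, so $\kappa=0$ by Proposition~\ref{prop:bases}. The coefficient of $y^2$ in $45\nxt_2f$ is then $p_1^+q_1-20p_1q_2$ modulo $qL_3$. At $e=0$, $X=1$, its symbol equals $1250\,\xi\eta$, a contradiction.

\emph{The element $yq_3$.} The element $\delta\prod(u_m-u_0)$ of $L_{1,12}$ is not killed by $\omega$. Expanding it in the basis of $L_1$ gives $\omega(r_1)\neq0$. Expanding $r_1^2$ in the basis of $L_2$ then gives $\omega(p_2)\ne0$.

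Consider $xp_1\sigma_1'=6x^4qp_1q_1+xy^2p_1r_1$, an element of $U^2$ of weight $16$. By \eqref{eq:rel}, its expansion does not contain $x^4\delta q_2$. So it is a linear combination of elements of $P_+\Sigma^2$ and of the products $xy\delta\cdot yq_2$, $xy\delta\cdot ayq$ and $x^4\delta q\cdot a$. Each term is a product of two elements of the $G^i$ that are both killed by $\omega$. Subtracting the corresponding products of forms from $[xp_1][\sigma_1']$, we get $f\in A\cap H^3$. By Leibniz's rule,
\[
45\,\omega(\nxt_2f)=\omega(p_1^+r_1)=-5\,\omega(p_2r_1)\ne0.
\]
Thus $\omega$ does not kill $\lead_3f\in y\langle cq,aq_1,q_3\rangle$. The elements $ycq$ and $yaq_1$ lie in $G^3$ and are killed by $\omega$. Therefore $yq_3\in G^3$.
\end{proof}

\subsection{Fundamental set of modular forms}

\begin{theorem}\label{th:main}
The $19$ forms $\alpha_4$, $\alpha_6$, $\alpha_{10}$, $\alpha_{12}$, $\alpha'_{12}$, $\beta_{14}$, $\alpha_{16}$, $\beta_{16}$, $\chi_{18}$, $\alpha_{18}$, $\alpha_{20}$, $\gamma_{20}$, $\beta_{22}$, $\beta'_{22}$, $\alpha_{24}$, $\gamma_{24}$, $\gamma_{26}$, $\chi_{28}$ and $\alpha_{30}$ generate $R$, and no proper subset of them does.
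\end{theorem}
\begin{proof}
The kernel of $\rho$ is $\chi_{18}R$. By Theorem~\ref{th:tsu} and induction on the weight, generation follows once we show that $\rho(R_k)\subset A$ for $k\le48$. By Proposition~\ref{prop:all}, an element of $\rho(R_k)$ is congruent modulo $A$ to an element $D^3I$ of $H^4$, with $I\in S^0_l$ and $l=k-28\le20$. We show that every such $D^3I$ lies in $A$.

Take $t=(s,s,0)$. Lemma~\ref{lem:double} with $j=0$ shows that the value of $\lead I$ at $t=(1,1,0)$ is an invariant of sextics, so it lies in the summand $K$ of $L_0$. The other components of $\lead I$ are therefore divisible by $\Delta$. By Proposition~\ref{prop:bases},
\[
\lead I=g_0+\Delta\delta_*a\,g_2,\qquad g_0\in E\seg K,\quad g_2\in E\seg N_2.
\]
The weight of $g_2$ is at most $8$, and in these weights $E\seg N_2=U^2$. The element $[a][g_2]$ of $A$ has the form $D^3I_1$, with $I_1\in S^0_l$ and $\lead I_1\doteq\Delta\delta_*ag_2$. So we may assume that $g_2=0$. Then $\lead I\in U^0=G^0$. Since $D^3\in A$, we may subtract an element of $A$ from $I$ and assume that $I\in H^1$. We have $L_j=N_j$ in weights at most $10$, so the same step applies at levels $1$ and $2$. This leaves $I\in H^3$, which is zero in weights below $28$. Hence the $19$ forms generate $R$.

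Finally, the weights of the generators other than $\alpha_4,\alpha_6,\alpha_{12},\alpha_{12}',\chi_{18}$ are
\[
10,\ 14,\ 16,\ 16,\ 18,\ 20,\ 20,\ 22,\ 22,\ 24,\ 24,\ 26,\ 28,\ 30.
\]
The product of the $(1-T^k)^{-1}$ over this list agrees with the numerator of \eqref{eq:hilb} up to $T^{30}$. So in each weight $k\le30$, the number of monomials in the $19$ forms equals $\dim R_k$. These monomials span $R_k$, hence they are linearly independent. In particular, none of the $19$ forms is a polynomial in the others.
\end{proof}

\end{document}
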